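\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[A short proof of persistence of invariant graphs]{A Short Proof of the Quantitative Persistence of Invariant Graphs for Dissipative Twist Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J40; Secondary 37E40, 37D10}
\keywords{Dissipative twist maps, invariant graphs, cone condition}

\begin{abstract}
Kong, Massetti and Wang gave explicit conditions under which a dissipative twist map of $\T^d\times\R^d$ has a globally attracting invariant graph of class $C^r$. Their conditions include a $C^1$ endpoint at which normal hyperbolicity may fail. We give a short proof of the full theorem. Existence, uniqueness, attraction and $C^1$ regularity, endpoint included, all come from one estimate for a pair of orbits, which uses only the triangle inequality. We also shorten the proofs of their two other theorems, on exact Lagrangian graphs and on regularity in dimension one.
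\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the maps of $\T^d\times\R^d$, $d\ge1$, induced by
\begin{equation}\label{eq:F}
F(x,y)=\bigl(x+\alpha_1+\Lambda_1y+\phi_1(x),\ \alpha_2+\Lambda_2y+\phi_2(x)\bigr),
\end{equation}
with $\alpha_i\in\R^d$, $\Lambda_i\in GL_d(\R)$ and $\Z^d$-periodic $\phi_i:\R^d\to\R^d$. We call $F$ a \emph{dissipative twist map} if it induces a diffeomorphism isotopic to the identity and $0<\det DF<1$. Put
\[
M:=\Lambda_1\Lambda_2\Lambda_1^{-1},\qquad \chi:=\Lambda_1\phi_2-M\phi_1 .
\]

If $\|M\|<1$ and $\phi_1=\phi_2=0$, a horizontal torus attracts all orbits, and it survives small perturbations by the theory of normal hyperbolicity \cite{HPS77,BB13}. Explicit bounds on the perturbation were found for a one-dimensional model by Huang, Li and Wang \cite{HLW26}; see also Li and Wang \cite{LW}. Kong, Massetti and Wang \cite{KMW26} then treated \eqref{eq:F} in every dimension and every finite regularity. The three theorems below are theirs, and our contribution lies in the proofs. Our main object is Theorem~\ref{thm:1}.

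\subsection{Persistence and the two-orbit estimate}

\begin{MainTheorem}[Persistence of an invariant graph, \cite{KMW26}]\label{thm:1}
Let $r\ge1$ be real and let $F$ be a $C^r$ dissipative twist map with $\|M\|<1$. Let $L>0$ satisfy $L\le1-\|M\|^{1/2}$ if $r=1$, and $L<1-\|M\|^{1/(r+1)}$ if $r>1$. Assume that
\begin{equation}\label{eq:hyp}
\|\phi_1\|_{C^1}+\frac{\|\chi\|_{C^1}}{1-L}\le\frac{L(1-L-\|M\|)}{1-L},
\qquad
\|\chi\|_{C^1}
\begin{cases}
\le(1-L)^2-\|M\|,&r=1,\\
<(1-L)^{r+1}-\|M\|,&r>1.
\end{cases}
\end{equation}
Then exactly one continuous periodic function $\psi$ has an $F$-invariant graph, and $\psi$ is of class $C^r$. On the cylinder this graph is a global attractor, and orbits approach it exponentially fast, uniformly over bounded sets of initial points.
\end{MainTheorem}

The delicate case is $r=1$ with equality in \eqref{eq:hyp}, where slopes need not contract at any exponential rate. To our knowledge, \cite[Section~3]{KMW26} is the only earlier proof in this generality. It constructs a Lipschitz graph and then proves that the derivatives of the approximating graphs converge. At the endpoint this takes an analysis of equality in a Euclidean estimate for matrix inverses, a contraction modulus obtained by compactness, and a convergence theorem for nonautonomous weak contractions. For $r>1$ it takes a second convergence lemma, Fa\`a di Bruno's formula and separate H\"older estimates.

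We use none of these steps. In suitable coordinates $(x,v)$, we take two orbits and measure how far their difference is from the cone of slope $L$:
\[
e_n:=|v_n-v_n'|-L|x_n-x_n'|.
\]
The triangle inequality and a telescoping sum give, with a constant $\kappa\le1-L$,
\[
e_{n+1}\le\kappa e_n,\qquad e_n\le\frac{(1-L)^n}{1+nL}\,|v_0-v_0'|
\]
(Lemma~\ref{lem:two}). The first inequality produces the attracting Lipschitz graph. In the second, the factor $(1-L)^n$ cancels the largest possible backward expansion along this graph. The factor that remains shows that the graph is differentiable up to an error $1/n$, for every $n$. Higher regularity is then read off from the equation satisfied by its slope.

The graph transform goes back to Hadamard. The inequality $e_{n+1}\le\kappa e_n$ is a form of the cone and squeezing properties used for inertial manifolds; see \cite{Rob93}. Deducing $C^1$ regularity from thin cones is standard when they shrink exponentially (see e.g.\ \cite{BC}), and iterated cones are used in \cite{HLW26} to reach the endpoint for the one-dimensional model. The new ingredient is the second inequality above. For $r>1$ we use the regularity half of the $C^r$ section theorem of \cite{HPS77}, which we prove in full by the classical induction (Lemma~\ref{lem:reg}).

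\subsection{Exact Lagrangian graphs}

For $0<\lambda<1$, $\alpha\in\R^d$ and a periodic potential $\Phi$, consider the exact conformally symplectic map
\begin{equation}\label{eq:ECS}
F(x,y)=\bigl(x+\alpha+\lambda y+D\Phi(x),\ \lambda y+D\Phi(x)\bigr),
\end{equation}
and let $\eta_r(\lambda):=(1-\lambda^{1/(r+1)})(1-\lambda^{r/(r+1)})$.

\begin{MainTheorem}[Persistence of exact Lagrangian graphs, \cite{KMW26}]\label{thm:2}
Let $r\ge1$ be real and $\Phi\in C^{r+1}(\T^d,\R)$. Assume $\|D\Phi\|_{C^1}\le\eta_r(\lambda)$, with strict inequality if $r>1$. Then \eqref{eq:ECS} has exactly one continuous periodic invariant graph. It is $C^r$, exact Lagrangian, and a global attractor on the cylinder.
\end{MainTheorem}

In \cite{KMW26} the Lagrangian property rests on the strict estimate for matrix inverses, and exactness is proved afterwards. Here both follow at once, because the graph is a uniform limit of exact graphs, namely the images of the zero section. Iteration of exact Lagrangian submanifolds also underlies the construction of Birkhoff attractors by Arnaud, Humili\`ere and Viterbo \cite{AHV}.

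\subsection{Regularity in dimension one}

\begin{MainTheorem}[Regularity and the $C^1$ hypothesis, \cite{KMW26}]\label{thm:3}
Let $d=1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Let $F$ be a $C^k$ dissipative twist map, $k\in\{2,3,\dots,\infty\}$. Every periodic $C^1$ invariant graph with irrational rotation number is $C^k$.
\item Given $\lambda\in(0,1)$ and $\omega\in\R\setminus\mathbb Q$, there are $t_*\in(0,1+\lambda)$ and $\alpha\in\R$ for which \eqref{eq:ECS}, with $\Phi(x)=-t_*\cos(2\pi x)/(4\pi^2)$, has a periodic invariant graph of rotation number $\omega$ that is Lipschitz and not $C^1$.
\end{enumerate}
\end{MainTheorem}

For this theorem we keep the strategy of \cite{KMW26}: subexponential growth of derivatives for (i), and a maximal amplitude for (ii). Part (i) becomes a direct application of Lemma~\ref{lem:reg}. In part (ii), one order-preserving contraction replaces the persistence theorem for normally hyperbolic manifolds, differentiation in the parameters, Denjoy's theorem and the appeal to part (i).

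\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} collects conventions and the standard facts that we use. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:persistence}, \ref{sec:ecs} and~\ref{sec:one}, respectively. No result of \cite{KMW26} is assumed.

\section{Notations and definitions}\label{sec:notation}

Vectors carry the Euclidean norm and linear maps the operator norm. Functions on $\T^d=\R^d/\Z^d$ are identified with periodic functions on $\R^d$, and $\|\phi\|_{C^1}=\max\{\|\phi\|_{C^0},\|D\phi\|_{C^0}\}$. For nonintegral $\nu>0$, $C^\nu$ is the usual H\"older class. Recall that $f\circ h$ is $C^\nu$ if $f$ is $C^\nu$ and $h$ is $C^{\max(1,\nu)}$.

A set is \emph{invariant} if it equals its image. A \emph{global attractor} is a compact invariant subset of the cylinder that attracts bounded sets uniformly and contains all compact invariant sets. The graph of $\psi$ is \emph{exact Lagrangian} if $\psi=DU$ with $U$ periodic. Equivalently, $\oint_\gamma\psi\cdot dx=0$ for every $C^1$ loop $\gamma$ in $\T^d$.

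The following facts are needed only for Theorem~\ref{thm:3}. Let $\mathcal H$ be the set of increasing homeomorphisms $g$ of $\R$ with $g(x+1)=g(x)+1$. The \emph{rotation number} $\rho(g)=\lim_n(g^n(x)-x)/n$ is nondecreasing in $g\in\mathcal H$ and continuous for uniform convergence \cite{Her79}. If it is irrational, the Birkhoff averages under $g$ of each continuous periodic function converge uniformly to a constant \cite[Theorems~6.18 and~6.19]{Wal82}. The rotation number of an invariant graph is that of the map induced on the $x$-axis.

\section{Persistence of invariant graphs}\label{sec:persistence}

We use the displacement $v:=\alpha_1+\Lambda_1y+\phi_1(x)$ as the fiber coordinate. This conjugates $F$ to
\begin{equation}\label{eq:G}
G(x,v)=\bigl(x+v,\ C+Mv+\chi(x)+\phi_1(x+v)\bigr),\qquad C:=\alpha_1+\Lambda_1\alpha_2-M\alpha_1 .
\end{equation}
The change of coordinates preserves periodic graphs, their regularity up to $C^r$, and bounded sets. It distorts vertical distances by a bounded factor. It is therefore enough to prove the conclusions of Theorem~\ref{thm:1} for $G$. Set
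\[
s:=1-L,\quad q:=\|M\|,\quad a:=\|D\chi\|_{C^0},\quad b:=\|D\phi_1\|_{C^0},\quad \ell:=\frac{qL+a}{s}.
\]
For every $r\ge1$, the hypotheses \eqref{eq:hyp} imply
\begin{equation}\label{eq:const}
b+\ell\le L,\qquad \kappa:=q+\ell=\frac{q+a}{s}\le s .
\end{equation}
In particular $q\le s^2$.

\subsection{The two-orbit estimate}

\begin{Lemma}\label{lem:two}
Given two forward orbits $(x_n,v_n)$ and $(x_n',v_n')$ of $G$ in $\R^{2d}$, put
\[
\xi_n:=|x_n-x_n'|,\qquad \zeta_n:=|v_n-v_n'|,\qquad e_n:=\zeta_n-L\xi_n .
\]
Then, for all $n\ge0$,
\[
\textup{(a)}\quad e_{n+1}\le\kappa e_n,\qquad\qquad
\textup{(b)}\quad e_n\le\frac{s^n\zeta_0}{1+nL}.
\]
\end{Lemma}

\begin{proof}
The second component of \eqref{eq:G} gives $\zeta_{j+1}\le q\zeta_j+a\xi_j+b\xi_{j+1}$. Since $b+\ell\le L$,
\begin{equation}\label{eq:key}
e_{j+1}+\ell\xi_{j+1}\le\zeta_{j+1}-b\xi_{j+1}\le q\zeta_j+a\xi_j=qe_j+s\ell\xi_j .
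\end{equation}
The first component gives $\xi_{j+1}\ge\xi_j-\zeta_j=s\xi_j-e_j$. Inserting this in \eqref{eq:key} yields $e_{j+1}\le(q+\ell)e_j$, which is (a).

For (b) we may assume $e_n>0$. By (a) and $\kappa\le s$, we then have $s^{-j}e_j\ge s^{-n}e_n>0$ for $j\le n$. Let $m_j:=s^{-j}(e_j+\ell\xi_j)$. Divide \eqref{eq:key} by $s^{j+1}$ and use $q/s\le 1-L$ to get
\[
m_{j+1}\le m_j-Ls^{-j}e_j\le m_j-Ls^{-n}e_n\qquad(0\le j<n).
\]
Hence $s^{-n}e_n\le m_n\le m_0-nLs^{-n}e_n$. As $\ell\le L$, we have $m_0\le\zeta_0$, and (b) follows.
\end{proof}

\subsection{The Lipschitz invariant graph}

Let $\mathcal L$ be the space of periodic $L$-Lipschitz maps $\R^d\to\R^d$. It is complete for the uniform distance. For $w\in\mathcal L$, the map $\Id+w$ is a bijection with $s^{-1}$-Lipschitz inverse, and it commutes with integer translations. So $G$ maps the graph of $w$ onto the graph of a periodic function $Tw$. If $w$ is $C^1$, then so is $Tw$, by the inverse function theorem.

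\begin{Proposition}\label{prop:lip}
The map $T$ is a $\kappa$-contraction of $\mathcal L$. If $u$ is its fixed point, every orbit of $G$ satisfies
\begin{equation}\label{eq:attr}
|v_n-u(x_n)|\le\kappa^n|v_0-u(x_0)| .
\end{equation}
\end{Proposition}

\begin{proof}
Let $w\in\mathcal L$. Two points of its graph have $e_0\le0$, hence $e_1\le0$ by Lemma~\ref{lem:two}(a). Thus $Tw\in\mathcal L$.

Now take any $(x_0,v_0)$, and choose $(x_0',v_0')$ on the graph of $w$ with $x_1'=x_1$. Then
\[
|v_1-Tw(x_1)|=e_1\le\kappa\bigl(|v_0-w(x_0')|-L|x_0-x_0'|\bigr)\le\kappa|v_0-w(x_0)| .
\]
Letting $(x_0,v_0)$ range over the graph of another element of $\mathcal L$ shows that $T$ is a $\kappa$-contraction. Taking $w=u$ gives \eqref{eq:attr}.
\end{proof}

From now on we write $g:=\Id+u$ and $h:=g^{-1}$.

\subsection{Regularity of the fixed point}

\begin{Proposition}\label{prop:C1}
The function $u$ is of class $C^1$.
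\end{Proposition}

\begin{proof}
Fix $p\in\R^d$ and $n\ge1$. Let $w_{n,p}$ be the image under $T^n$ of the \emph{constant} function with value $u(h^n(p))$. It is $C^1$, and $w_{n,p}(p)=u(p)$. Put $Q_n(p):=Dw_{n,p}(p)$. The graph of this matrix is the image of $\R^d\times\{0\}$ under the differential of $G^n$ at $(h^n(p),u(h^n(p)))$. Hence $Q_n$ is continuous in $p$.

For $x\in\R^d$, consider the orbit that starts on the graph of $u$ and the orbit that starts on the graph of the constant, chosen so that $x_n=x_n'=x$. For this pair,
\[
e_n=|u(x)-w_{n,p}(x)|,\qquad \zeta_0=|u(h^n(x))-u(h^n(p))|\le Ls^{-n}|x-p| .
\]
Lemma~\ref{lem:two}(b) gives $|u(x)-w_{n,p}(x)|\le|x-p|/n$. Therefore
\begin{equation}\label{eq:approx}
\limsup_{x\to p}\frac{|u(x)-u(p)-Q_n(p)(x-p)|}{|x-p|}\le\frac1n .
\end{equation}
Comparing \eqref{eq:approx} for two indices gives $\|Q_n(p)-Q_m(p)\|\le1/n+1/m$. So $Q_n$ converges uniformly to a continuous function $Q$, and \eqref{eq:approx} shows that $Du=Q$.
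\end{proof}

For $r>1$ we need the following version of the section theorem \cite[Theorem~3.5]{HPS77}.

\begin{Lemma}\label{lem:reg}
Let $\nu>0$, $\sigma\ge1$, and let $E$ be a finite-dimensional normed space. Let $h\in\Id+C^{\max(1,\nu)}(\T^d,\R^d)$ satisfy $\|Dh\|_{C^0}\le\sigma$. Suppose that $P\in C^0(\T^d,E)$ solves
\[
P(x)=H\bigl(x,P(h(x))\bigr),
\]
where, near $Z:=\{(x,P(h(x))):x\in\T^d\}$, the map $H$ is $C^\nu$ and has a continuous partial derivative $D_2H$. If $\sigma^\nu\max_Z\|D_2H\|<1$, then $P$ is $C^\nu$.
\end{Lemma}

\begin{proof}
Fix $\theta>\max_Z\|D_2H\|$ with $\theta\sigma^\nu<1$, and let $\beta:=\min(\nu,1)$. For some constant $K$ and all $x,x'\in\R^d$,
\[
|P(x)-P(x')|\le K|x-x'|^\beta+\theta\,|P(h(x))-P(h(x'))| .
\]
For small $|x-x'|$ this follows by changing the two arguments of $H$ one at a time, since $P\circ h$ is uniformly continuous. For the other pairs it holds after increasing $K$, since $P$ is bounded. Iteration gives
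\[
|P(x)-P(x')|\le K|x-x'|^\beta\sum_{j\ge0}(\theta\sigma^\beta)^j .
\]
This proves the lemma for $\nu<1$, and shows that $P$ is Lipschitz for $\nu\ge1$.

Let $\nu\ge1$. For linear maps $Q:\R^d\to E$ define
\[
\widetilde H(x,Q):=D_1H+D_2H\cdot Q\cdot Dh(x),
\]
where the derivatives of $H$ are taken at $(x,P(h(x)))$. This is affine in $Q$, with linear part of norm at most $\theta\sigma<1$. By the contraction principle, the equation $Q(x)=\widetilde H(x,Q(h(x)))$ has a continuous periodic solution. Put
\[
R(x,z):=P(x+z)-P(x)-Q(x)z,\qquad \Delta(x):=\limsup_{z\to0}|R(x,z)|/|z| .
\]
Because $P$ is Lipschitz, $\Delta$ is bounded, and expanding $H$ and $h$ to first order gives
\[
R(x,z)=D_2H\cdot R\bigl(h(x),h(x+z)-h(x)\bigr)+o(|z|).
\]
Thus $\sup\Delta\le\theta\sigma\sup\Delta$, so $\Delta=0$ and $DP=Q$. In particular the lemma holds for $\nu=1$.

For $\nu>1$ we argue by induction on $\lceil\nu\rceil$. The lemma for $\nu-1$ gives $P\in C^{\nu-1}$. As $P$ is also $C^1$, the map $\widetilde H$ is $C^{\nu-1}$. Since $\sigma^{\nu-1}\cdot\theta\sigma<1$, the lemma for $\nu-1$ applies to $Q$ and $\widetilde H$. It gives $DP\in C^{\nu-1}$.
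\end{proof}

We shall apply the lemma to the slope $Du$. Since $u\circ h=\Id-h$, invariance under \eqref{eq:G} is expressed by the Herman--Mather formula
\begin{equation}\label{eq:HM}
u=C+M(\Id-h)+\chi\circ h+\phi_1 .
\end{equation}
Differentiating it and using $Dh=(I_d+Du\circ h)^{-1}$, we obtain
\begin{equation}\label{eq:slope}
\begin{gathered}
Du(x)=H\bigl(x,Du(h(x))\bigr),\\
H(x,P):=D\phi_1(x)+M-\bigl(M-D\chi(h(x))\bigr)(I_d+P)^{-1}.
\end{gathered}
\end{equation}
At the point $(x,Du(h(x)))$, the derivative $D_2H$ is the linear map
\begin{equation}\label{eq:D2H}
Q\longmapsto\bigl(M-D\chi(h(x))\bigr)\,Dh(x)\,Q\,Dh(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Propositions~\ref{prop:lip} and~\ref{prop:C1}, the graph of $u$ is invariant and $C^1$, and it attracts bounded sets at a uniform exponential rate. By \eqref{eq:attr}, the maximum of $|v-u(x)|$ over a compact invariant subset of the cylinder is at most $\kappa$ times itself, hence zero. So the graph contains every such set, and no other continuous periodic graph is invariant. This completes the case $r=1$.

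Let $r>1$, and suppose $u\in C^j$ for an integer $1\le j<r$. Then $h$ is $C^j$, and $H$ is $C^\nu$ with $\nu:=\min(j,r-1)$. Take $\sigma=s^{-1}$. By \eqref{eq:D2H} and \eqref{eq:hyp},
\[
\sigma^\nu\max_Z\|D_2H\|\le\frac{q+a}{s^{\nu+2}}\le\frac{q+a}{s^{r+1}}<1 .
\]
Lemma~\ref{lem:reg} gives $u\in C^{\min(j+1,r)}$. After finitely many steps, $u\in C^r$.
\end{proof}

\begin{Remark}
The proof never uses the inner product. Theorem~\ref{thm:1} therefore holds for any norm on $\R^d$ and its operator norm. With an adapted norm, it covers every $M$ of spectral radius less than one. The invertibility of $F$ and the bounds on $\det DF$ are not used either.
\end{Remark}

\section{Exact conformally symplectic twist maps}\label{sec:ecs}

The map \eqref{eq:ECS} has the form \eqref{eq:F} with $\Lambda_1=\Lambda_2=\lambda I_d$, $(\alpha_1,\alpha_2)=(\alpha,0)$ and $\phi_1=\phi_2=D\Phi$. Thus $M=\lambda I_d$, $\chi=0$ and $C=(1-\lambda)\alpha$. Writing $F(x,y)=(X,Y)$, we have $X=x+\alpha+Y$, so that
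\begin{equation}\label{eq:exact}
Y\cdot dX-\lambda\,y\cdot dx=d\bigl(\Phi+\tfrac12|Y|^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
With $s=1-L$, the hypotheses of Theorem~\ref{thm:1} become
\[
\|D\Phi\|_{C^1}\le(1-s)(1-\lambda/s),\qquad \lambda\le s^{r+1},
\]
the second inequality being strict if $r>1$. At $s=\lambda^{1/(r+1)}$ the first bound equals $\eta_r(\lambda)$. We take this value of $s$ if $r=1$, and a slightly larger one if $r>1$. Theorem~\ref{thm:1} gives an invariant graph $y=\psi(x)$ with all the required properties except exactness.

The zero section $y=0$ is the graph $v=\alpha+D\Phi(x)$. This function is $C^1$ and lies in $\mathcal L$, because $b\le L$. By Proposition~\ref{prop:lip}, $F^n$ maps the zero section diffeomorphically onto the graph of a $C^1$ function $\psi_n$, and $\psi_n\to\psi$ uniformly. By \eqref{eq:exact}, $F$ multiplies the integral of $y\cdot dx$ over any $C^1$ loop in the cylinder by $\lambda$. These integrals vanish on the zero section, so $\oint_\gamma\psi_n\cdot dx=0$ for every $C^1$ loop $\gamma$ in $\T^d$. Letting $n\to\infty$ gives $\oint_\gamma\psi\cdot dx=0$.
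\end{proof}

\section{Regularity in dimension one}\label{sec:one}

In this section $d=1$ and \eqref{eq:hyp} is not assumed. We keep the coordinates \eqref{eq:G} and the notation $g=\Id+u$, $h=g^{-1}$ for an invariant graph $v=u(x)$.

\subsection{Smoothness of $C^1$ graphs}

If $h\in\mathcal H$ is a $C^1$ diffeomorphism with irrational rotation number, then
\begin{equation}\label{eq:subexp}
\tfrac1n\log(h^n)'\longrightarrow0\qquad\text{uniformly}.
\end{equation}
Indeed, these are the Birkhoff averages of $\log h'$, so they converge uniformly to a constant. The constant is zero, because $(h^n)'$ takes the value $1$ by the mean value theorem.

\begin{proof}[Proof of Theorem~\ref{thm:3}\textup{(i)}]
We may assume $k<\infty$. The diffeomorphism $G$ restricts to a $C^1$ diffeomorphism of the graph. Hence $h$ is a $C^1$ diffeomorphism in $\mathcal H$, and \eqref{eq:slope}, \eqref{eq:D2H} and \eqref{eq:subexp} hold. The periodic function $M-\chi'$ equals $\det DF$, so its values lie in $(0,\lambda]$ for some $\lambda<1$. By \eqref{eq:subexp}, there is $N$ such that $\sigma:=\max(h^N)'\ge1$ satisfies $\lambda^N\sigma^{k+1}<1$.

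Define $H_1:=H$ and $H_{n+1}(x,P):=H(x,H_n(h(x),P))$. Then $u'(x)=H_N(x,u'(h^N(x)))$. At the points $(x,u'(h^N(x)))$, the chain rule and \eqref{eq:D2H} give $|D_2H_N|\le\lambda^N\sigma^2$. If $u\in C^j$ with $1\le j<k$, then $h^N$ is $C^j$, and so is $H_N$ near these points. Lemma~\ref{lem:reg} with $\nu=j$ gives $u\in C^{j+1}$. Hence $u\in C^k$.
\end{proof}

\subsection{A Lipschitz invariant graph that is not $C^1$}

Fix $\lambda\in(0,1)$ and an irrational $\omega$. For the map \eqref{eq:ECS} with $\Phi(x)=-t\cos(2\pi x)/(4\pi^2)$, and with $c:=(1-\lambda)\alpha$, equation \eqref{eq:HM} reads
\begin{equation}\label{eq:sine}
g+\lambda g^{-1}=A_{t,c},\qquad A_{t,c}(x):=(1+\lambda)x+c+\frac{t}{2\pi}\sin(2\pi x).
\end{equation}
Each solution $g\in\mathcal H$ defines an invariant graph $v=g(x)-x$. Let $\mathcal S$ be the set of solutions $(t,c,g)\in[0,\infty)\times\R\times\mathcal H$ with $\rho(g)=\omega$. The derivative of $A_{t,c}$ does not depend on $c$, and we denote it by $A_t'$.

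\begin{Lemma}\label{lem:cont}
If $(t_*,c_*,g_*)\in\mathcal S$ and $g_*$ is a $C^1$ diffeomorphism, then $\mathcal S$ contains a triple with $t>t_*$.
\end{Lemma}

\begin{proof}
\textit{Step 1: Weights.} Let $h:=g_*^{-1}$. By \eqref{eq:subexp}, the series
\[
w_i:=\sum_{n\ge0}\lambda^n\bigl((h^n)'\bigr)^i,\qquad i=1,2,
\]
define continuous periodic functions with $w_i=1+\lambda(h')^i\,w_i\circ h\ge1$. (Up to a factor, $w_1$ appears in \cite{KMW26} as the derivative of $g$ with respect to the drift.) Put $m:=g_*'-\eta w_2$ for a small $\eta>0$. We have $g_*'\circ h=1/h'$ and $A_{t_*}'=g_*'+\lambda h'$. Hence, uniformly on $\R$,
\[
A_{t_*}'-\frac{\lambda}{m\circ h}=m+\eta+O(\eta^2),\qquad
\frac{\lambda\,w_1\circ h}{m\circ h}=w_1-1+O(\eta).
\]
Fix $\eta$ so small that $m>0$, the first expression exceeds $m$, and the second is less than $w_1$. By compactness there are $\theta\in(0,1)$ and $\delta>0$ such that
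\begin{equation}\label{eq:weights}
A_t'(x)-\frac{\lambda}{m(y)}\ge m(x),\qquad \frac{\lambda w_1(y)}{m(z)}\le\theta w_1(x)
\end{equation}
whenever $|t-t_*|\le\delta$ and $y,z\in[h(x)-\delta,h(x)+\delta]$.

\smallskip
\textit{Step 2: A contraction.} Write $\|f\|_*:=\sup|f|/w_1$, and set $\varepsilon:=\delta\min m/\max w_1$. The set
\[
\mathcal K:=\Bigl\{g\in\mathcal H:\ \|g-g_*\|_*\le\varepsilon,\quad g(z)-g(y)\ge\int_y^zm\ \text{ for all }y<z\Bigr\}
\]
is complete for this norm and contains $g_*$. Fix $\tau>0$ with $\tau\le\delta$ and $2\tau\le(1-\theta)\varepsilon$. For $t:=t_*+\tau$ and $|c-c_*|\le\tau$, define $T_cg:=A_{t,c}-\lambda g^{-1}$.

If $g\in\mathcal K$, then $|g^{-1}-h|\le\|g-g_*\|_{C^0}/\min m\le\delta$. Moreover $g^{-1}$ is Lipschitz, with $(g^{-1})'\le1/(m\circ g^{-1})$ almost everywhere. By \eqref{eq:weights}, the Lipschitz function $T_cg$ has derivative at least $m$ almost everywhere. Also $T_cg-\Id$ is periodic.

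Next let $g_1,g_2\in\mathcal K$ and $y_i:=g_i^{-1}(x)$. For some $z$ between $y_1$ and $y_2$,
\[
m(z)|y_2-y_1|\le|g_2(y_2)-g_2(y_1)|=|g_1(y_1)-g_2(y_1)|\le w_1(y_1)\|g_1-g_2\|_* .
\]
So $\|T_cg_1-T_cg_2\|_*\le\theta\|g_1-g_2\|_*$, again by \eqref{eq:weights}. Finally,
\begin{equation}\label{eq:push}
T_cg_*(x)-g_*(x)=c-c_*+\frac{\tau}{2\pi}\sin(2\pi x),
\end{equation}
whence $\|T_cg-g_*\|_*\le\theta\varepsilon+2\tau\le\varepsilon$ on $\mathcal K$. Thus $T_c$ is a $\theta$-contraction of $\mathcal K$. Its fixed point $g_c=\lim_nT_c^ng_*$ solves \eqref{eq:sine} and depends continuously on $c$.

\smallskip
\textit{Step 3: The rotation number.} Inversion reverses the pointwise order on $\mathcal H$, so $T_c$ preserves it. By \eqref{eq:push}, $T_{c_*-\tau}g_*\le g_*\le T_{c_*+\tau}g_*$. Iterating gives $g_{c_*-\tau}\le g_*\le g_{c_*+\tau}$, and hence
\[
\rho(g_{c_*-\tau})\le\omega\le\rho(g_{c_*+\tau}).
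\]
By the intermediate value theorem, $(t,c,g_c)\in\mathcal S$ for some $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}\textup{(ii)}]
The set $\mathcal S$ contains $(0,(1-\lambda)\omega,\Id+\omega)$. We show that it is compact, following \cite{KMW26}. Let $(t,c,g)\in\mathcal S$. Both terms on the left of \eqref{eq:sine} are increasing, so $A_t'\ge0$. Hence $t\le1+\lambda$ and $A_t'\le4$. It follows that $g$ and $\lambda g^{-1}$ are $4$-Lipschitz, so the difference quotients of $g$ lie in $[\lambda/4,4]$. In turn $A_t'\ge\lambda/4$, and therefore $t<1+\lambda$. The periodic function $g-\Id-\omega$ vanishes somewhere, since $\rho(g)=\omega$. Thus $g-\Id$ and $c=g(0)+\lambda g^{-1}(0)$ are bounded on $\mathcal S$. Compactness follows from the Arzel\`a--Ascoli theorem and the continuity of $\rho$.

Choose $(t_*,c_*,g_*)\in\mathcal S$ with $t_*$ maximal. Lemma~\ref{lem:cont}, applied to the translation $\Id+\omega$, shows that $t_*>0$. The map $g_*$ is bi-Lipschitz. If it were $C^1$, it would be a $C^1$ diffeomorphism, and Lemma~\ref{lem:cont} would contradict maximality. So, for $\alpha=c_*/(1-\lambda)$, the invariant graph $v=g_*(x)-x$ is Lipschitz, is not $C^1$, and has rotation number $\omega$.
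\end{proof}

\end{document}
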